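# Convergence to a single equilibrium for compressible viscous flows in an arbitrary potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite energy weak solution of the isentropic Navier–Stokes system in a bounded Lipschitz domain of $\mathbb R^d$, with $d=2,3$ and $\gamma>d/2$, driven by an arbitrary Lipschitz potential, converges to a single static state as $t\to\infty$. This removes the connectedness hypothesis from the theorem of Feireisl and Petzeltová. It settles the open case in which there is a continuum of static states with the same mass and energy.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain, and let $G$ be Lipschitz on $\overline\Omega$. We consider
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\operatorname{div}\mathbb S+\rho\nabla G,\qquad u|_{\partial\Omega}=0. \tag{1.1}
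$$
The main example of a pressure law is $p=a\rho^\gamma$ with $\gamma>d/2$. More generally, we assume that $p\in C^1[0,\infty)$, $p(0)=0$, and
$$
p'(\rho)\asymp\rho^{\gamma_0-1}\ \ (0<\rho\le1),\qquad p'(\rho)\asymp\rho^{\gamma-1}\ \ (\rho\ge1),\qquad \gamma_0>1,\quad\gamma>d/2. \tag{1.2}
$$
Here $\asymp$ means comparability up to positive constants. The enthalpy and the pressure potential are
$$
h(\rho)=\int_0^\rho \frac{p'(s)}s\,ds,\qquad P(\rho)=\int_0^\rho h(s)\,ds .
$$

We use the standard notion of solution [8, Definition 2.1]. A *weak solution* satisfies $0\le\rho\in L^\infty_{\rm loc}(0,\infty;L^\gamma)$ and $u\in L^2_{\rm loc}(0,\infty;H^1_0)$, and solves the momentum equation in distributions. After extension by zero, it also solves in $\mathcal D'((0,\infty)\times\mathbb R^d)$ the continuity equation and its renormalized form
$$
\partial_tb(\rho)+\operatorname{div}(b(\rho)u)=(b(\rho)-\rho b'(\rho))\operatorname{div}u
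$$
for all $b\in C^1$ with $b'=0$ for large arguments.

It is a *finite energy weak solution* if, in addition, $\mathbb S=\mu_1(\nabla u+\nabla u^T)+\mu_2\operatorname{div}u\,\mathbb I$ with $\mu_1>0$, $\mu_1+\mu_2\ge0$, and
$$
\frac{dE}{dt}+\int_\Omega\mathbb S:\nabla u\le0\ \text{ in }\mathcal D'(0,\infty),\qquad E=\int_\Omega\Big(\tfrac12\rho|u|^2+P(\rho)-\rho G\Big). \tag{1.3}
$$
Such solutions exist for all finite energy data by the theory of Lions and Feireisl [15, 9]; see [8, Theorem 2.1]. A *static state* is a continuous $\rho_s\ge0$ with $\nabla p(\rho_s)=\rho_s\nabla G$.

### Previous results

Feireisl and Petzeltová [11] and Novotný and Straškraba [16] proved that all limit points of a trajectory are static states. If every set $\{G>k\}$ is connected, the static state is determined by its mass [10], and so the trajectory converges; see [11] and [8, Theorem 5.2].

Without this hypothesis, the fluid may rest in several wells separated by vacuum. Erban [7] showed that the static states of given mass and energy can number at most two or form a continuum, and gave conditions on the mass distinguishing these cases. Convergence is known when the relevant static states are isolated. Březina, Feireisl and Novotný [3, Section 1] write that the case of a continuum "remains an outstanding open problem".

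The recent exponential decay theorems of Kang, Peng and Xiong [13] and of Song and Xiong [17] concern a unique, strictly positive static state. To our knowledge, the case of a continuum has remained open.

### Results

**Theorem 1.** *Let $\Omega$ be a bounded Lipschitz domain, let $G$ be any Lipschitz function, and assume (1.2). For every finite energy weak solution there is a static state $\rho_\infty$ such that*
$$
\|\rho(t)-\rho_\infty\|_{L^\gamma(\Omega)}\to0,\qquad \int_\Omega\rho|u|^2(t)\,dx\to0\qquad(t\to\infty).
$$

As usual, a null set of times is disregarded. By weak lower semicontinuity, the weakly continuous representative of $\rho$ converges along all times.

Convergence of the density needs neither the energy inequality nor a constitutive law for $\mathbb S$.

**Theorem 2.** *With $\Omega,G,p$ as above, let $(\rho,u)$ be a weak solution of (1.1) with an arbitrary tensor $\mathbb S$, and suppose that*
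$$
\rho\in L^\infty(0,\infty;L^\gamma),\qquad u\in L^2(0,\infty;H^1_0),\qquad\mathbb S\in L^2((0,\infty)\times\Omega). \tag{1.4}
$$
*Then $\rho(t)$ converges to a static state in $L^s(\Omega)$ for every $1\le s<\gamma$.*

By (1.3), a finite energy weak solution satisfies (1.4) after a shift in time. We claim no rate of convergence, and we do not treat unbounded domains or pressure laws outside (1.2).

### Method

Cho, Feireisl and Yang [4] prove that steady solutions of (1.1) are static. Their key observation is that the renormalized continuity equation cancels the work of the pressure and of the potential force, leaving only the dissipation.

We use a weighted, time-dependent version of this cancellation. Formally, for every function $f$,
$$
\frac d{dt}\int_\Omega\int_0^\rho f(G-h(s))\,ds\,dx=\int_\Omega f'(G-h(\rho))\,u\cdot(\rho\nabla G-\nabla p)\,dx .
$$
We bound the time integral of this weighted work from above by the dissipation. The functionals on the left then have limits as $t\to\infty$. Suitably localized, they distinguish all static states. They resemble the adapted entropies of scalar conservation laws [2].

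There are two obstacles.

- The weight $f'(G-h(\rho))$ has no regularity. In Section 3 we replace $h(\rho)$ by a Lipschitz function, with an error that is summable in time. As in [4], we use localized Bogovskii test functions, a technique that goes back to [15, 9].
- The velocity is not an admissible test function, and no local energy inequality is available. In Section 4 we construct a substitute from Lipschitz truncation [1, 6] and a nonlinear cascade of exponential time averages of the kind used by Landes [14].

## 2. Preliminaries

From now on we assume (1.4), and we extend $G$ to a Lipschitz function on $\mathbb R^d$. Constants $C,c>0$ may depend on $\Omega$, $G$, $p$ and $\sup_t\|\rho\|_\gamma$. We write $p$ for $p(\rho)$, and put
$$
D(t)=\|\nabla u(t)\|_2^2+\|\mathbb S(t)\|_2^2+e^{-t},\qquad D\in L^1(0,\infty).
$$
A time is *admissible* if it is a Lebesgue point of $\rho\in L^\gamma$, $u\in H_0^1$, $\rho u\in L^1$ and $\mathbb S\in L^2$. Almost every time is admissible. The weak formulations hold between admissible times, with the usual endpoint terms.

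**The pressure law.** Let $R=h^{-1}$ on $[0,\infty)$ and $R=0$ on $(-\infty,0)$. Put $\Pi=p\circ R$, so that $\Pi'=R$. With $\kappa=\gamma_0/(\gamma_0-1)>1$,
$$
R(s)\asymp s^{\kappa-1},\qquad\Pi(s)\asymp s^\kappa\qquad\text{on bounded subsets of }[0,\infty). \tag{2.1}
$$
By (1.2), $h\asymp p'$. Treating the cases $\rho_1\ge\rho_2/2$ and $\rho_1<\rho_2/2$ separately, we obtain for $0\le\rho_1\le\rho_2$
$$
p(\rho_2)-p(\rho_1)\asymp h(\rho_2)(\rho_2-\rho_1)\asymp\rho_2\,(h(\rho_2)-h(\rho_1)). \tag{2.2}
$$

**Exponents.** Let $q=2\gamma/(\gamma-1)>2$. Since $\gamma>d/2$, we can fix $\sigma\in(q,\infty)$ with $H^1_0(\Omega)\subset L^\sigma(\Omega)$. Define $\alpha,\beta\in(1,\infty)$ by
$$
\frac1\alpha=1-\frac2\sigma=\frac1\gamma+\frac1\beta .
$$
Hölder's inequality gives
$$
\int_\Omega\rho|v|^2\le C\|v\|_q^2. \tag{2.3}
$$

**Truncation.** Fix an odd $T\in C^1(\mathbb R)$ with $0\le T'\le1$, $T(s)=s$ for $|s|\le1$, and $T'(s)=0$ for $|s|\ge2$. Put $\Phi(s)=sT(s)$. Then $\Phi(s)=s^2$ for $|s|\le1$, and $|s|\le\Phi(s)\le2|s|$ for $|s|\ge1$. The function $\Phi$ increases with $|s|$, and
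$$
T^2\le\Phi,\qquad\Phi(s+s')\le C(\Phi(s)+\Phi(s')).
$$

**Renormalization depending on $x$.** Let $g$ be Lipschitz. Let $B(\rho,y)$ be $C^1$, with $B_\rho=0$ for large $\rho$, locally uniformly in $y$. Then $B=B(\rho,g(x))$ satisfies
$$
\partial_tB+\operatorname{div}(Bu)=(B-\rho B_\rho)\operatorname{div}u+B_y\nabla g\cdot u\quad\text{in }\mathcal D'((0,\infty)\times\mathbb R^d). \tag{2.4}
$$
For products $b_1(\rho)b_2(y)$ this is the product rule. The general case follows by $C^1$ approximation with finite sums of products.

**Cells.** There are $K\ge2$ and $r_0\in(0,1]$ with the following property. For $x\in\Omega$ and $r\le r_0$ we have $|\Omega\cap B(x,r)|\ge cr^d$, and there is a domain $U$, star-shaped with respect to a ball of radius $r$, such that
$$
\Omega\cap B(x,2r)\subset U\subset\Omega\cap B(x,Kr).
$$
In the interior take a ball. Near the boundary take the part of a sufficiently tall coordinate cylinder that lies above the boundary graph.

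The Bogovskii operator $\mathcal B$ of $U$ maps functions $F\in L^s(U)$ of mean zero into $W^{1,s}_0(U)$, for $1<s<\infty$, and $\operatorname{div}\mathcal BF=F$. It satisfies
$$
\|\nabla\mathcal BF\|_s+\Big\|\frac{\mathcal BF}{\operatorname{dist}(\cdot,\partial U)}\Big\|_s\le C_s\|F\|_s,\qquad\|\mathcal B\operatorname{div}V\|_s\le C_s\|V\|_s. \tag{2.5}
$$
Here $V\in L^s(\mathbb R^d)$ vanishes outside $U$, and its divergence is taken in $\mathbb R^d$. See [12, Section III.3] and [5]; the weighted term is Hardy's inequality. By scaling, the constants do not depend on $x$ or $r$.

## 3. The pressure is close to a Lipschitz profile

**Proposition 3.** *There is $C_*$ with the following property. Let $t_0<t_1$ be admissible, with $1\le t_1-t_0\le3$, and let $J=(t_0,t_1)$. Then there is $\bar h:\mathbb R^d\to[0,\infty)$ with $\|\bar h\|_{W^{1,\infty}}\le C_*$ and*
$$
\int_J\int_\Omega\Phi\big(p-\Pi(\bar h)\big)\le C_*\Big(D(t_0)+D(t_1)+\int_JD\Big).
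$$

For the proof, put
$$
\omega(t,x)=|\nabla u|^2+|u|^2+|\mathbb S|^2+D^{1-\sigma/2}|u|^\sigma+D\big(1+\rho^\gamma+\rho(t_0)^\gamma+\rho(t_1)^\gamma\big),
$$
and define two measures on $\mathbb R^d$:
$$
\mu(V)=\int_{V\cap\Omega}\Big(\omega(t_0)+\omega(t_1)+\int_J\omega\,dt\Big)dx,\qquad\nu(V)=\int_J\int_{V\cap\Omega}\Phi(p).
$$
Then $\mu(\Omega)\le C(D(t_0)+D(t_1)+\int_JD)$ and $\nu(\Omega)\le C$.

For $U\subset\Omega$ and $\varrho\in\{\rho(t),\rho(t_0),\rho(t_1)\}$, the inequalities of Hölder and Young give
$$
\|\varrho\|_{L^\alpha(U)}\|u(t)\|^2_{L^\sigma(U)}\le|U|^{1/\beta}\|\varrho\|_{L^\gamma(U)}\|u(t)\|_{L^\sigma(U)}^2\le\int_U\omega(t). \tag{3.1}
$$
Let $m=d+2\kappa$. In this section $C_\Lambda$ may depend on a parameter $\Lambda$, whereas $C$ and $c$ do not.

**Lemma 4.** *After decreasing $r_0$, there is $\Lambda_0$ such that the following holds for every $\Lambda$. Suppose that $x\in\Omega$, $0<r\le r_0$, and*
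$$
\nu(B(x,r))\ge\Lambda_0r^m,\qquad\nu(B(x,Kr))\le\Lambda r^m .
$$
*Then there is $k\in\mathbb R$ such that $(G-k)_+\le C_\Lambda r$ on $B(x,r)$ and*
$$
\int_J\int_{\Omega\cap B(x,r)}\Phi\big(p-\Pi(G-k)\big)\le C_\Lambda\,\mu(B(x,Kr)).
$$

*Proof.* Let $U$ be the cell of $(x,r)$ and put $M=\mu(U)$. All spatial norms and integrals in this proof are over $U$. Let
$$
\chi=\min\{1,\operatorname{dist}(\cdot,\Omega\setminus U)/r\}.
$$
Then $\chi=1$ on $\Omega\cap B(x,r)$, $\chi=0$ on $\Omega\setminus U$, and $|\nabla\chi|\le1/r$. In $U$ we have $\operatorname{dist}(\cdot,\partial U)\le Kr\chi$.

*Step 1: choice of $k$.* Put
$$
\bar\rho=R(G-k),\quad\bar p=\Pi(G-k),\quad X=p-\bar p,\quad b=T(X),\quad\bar b(t)=\frac{\int\chi b}{\int\chi}.
$$
Note that $\nabla\bar p=\bar\rho\nabla G$. The number $\int_J\bar b$ depends continuously on $k$. It is nonnegative for large $k$ and negative as $k\to-\infty$. Choose $k$ so that $\int_J\bar b=0$.

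Let $2s_0=\inf_U\bar p$. If $s_0>0$, then
$$
b\le T(p-2s_0)\le-T(s_0)+2\Phi(p)/s_0,
$$
as one checks separately for $p\le s_0$ and $p>s_0$. Integrating against $\chi$ over $J\times U$ gives $\Phi(s_0)\le C\Lambda r^{2\kappa}$. By (2.1) and the Lipschitz continuity of $G$, we obtain in all cases
$$
(G-k)_+\le C_\Lambda r\ \text{ on }B(x,Kr),\qquad\int_J\!\int b^2\le\int_J\!\int\Phi(X)\le C_\Lambda r^m. \tag{3.2}
$$

*Step 2: the mean $\bar b$ is small.* By (2.4),
$$
\partial_t(\chi b)=-\operatorname{div}(\chi bu)+F_1+F_2,
$$
where
$$
F_1=bu\cdot\nabla\chi,\qquad F_2=\chi\big[(b-\rho p'(\rho)T'(X))\operatorname{div}u-T'(X)\nabla\bar p\cdot u\big].
$$
Since $T'(X)\ne0$ implies $\rho\le C_\Lambda$, we have $|F_2|\le C_\Lambda(|\nabla u|+|u|)$. As $\bar b$ has mean zero on $J$, (3.2) gives
$$
r^d\sup_J|\bar b|\le C\int_J\!\int(|F_1|+|F_2|)\le C_\Lambda\big(r^{m/2-1}+r^{d/2}\big)M^{1/2}.
$$
Since $\kappa>1$, it follows that
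$$
r^d\sup_J|\bar b|^2\le C_\Lambda M. \tag{3.3}
$$
If $\sup|\bar b|>1/8$, then $r^m\le r^d\le C_\Lambda M$, and the lemma follows from (3.2). So we assume $|\bar b|\le1/8$.

*Step 3: the test function.* Let
$$
\xi=\mathcal B(\chi(b-\bar b)),\qquad Y(t)=\int\chi\Phi(X),\qquad\mathcal Y=\int_JY .
$$
We have $|b|\le2$ and $\int\chi(b-\bar b)^2\le Y$. Hence (2.5) yields
$$
\|\nabla\xi\|_s+r^{-1}\|\xi/\chi\|_s\le C_sY^{1/s}\quad(2\le s<\infty),\qquad\|\nabla\xi\|_\beta\le C|U|^{1/\beta}. \tag{3.4}
$$
Moreover,
$$
\partial_t\xi=-\mathcal B\operatorname{div}(\chi bu)+\sum_{i=1}^2\mathcal B\Big(F_i-\chi\frac{\int F_i}{\int\chi}\Big).
$$
Use (2.5), with Poincaré's inequality for $i=1$ and Sobolev's inequality for $i=2$. This gives
$$
\|\partial_t\xi\|_\sigma\le C(\|u\|_\sigma+r\|F_1\|_\sigma+\|F_2\|_2)\le C_\Lambda(\|u\|_\sigma+\|\nabla u\|_2). \tag{3.5}
$$

Test the momentum equation with $\xi$ and subtract the static equation for $\bar\rho$:
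$$
\mathcal Y=\int_J\!\int\chi X\bar b+\Big[\int\rho u\cdot\xi\Big]_{t_0}^{t_1}
+\int_J\!\int\big(\mathbb S:\nabla\xi-\rho u\cdot\partial_t\xi-\rho u\otimes u:\nabla\xi\big)-\int_J\!\int(\rho-\bar\rho)\nabla G\cdot\xi. \tag{3.6}
$$
To justify this, contract $\xi$ slightly towards the centre of the ball with respect to which $U$ is star-shaped, and then mollify. The divergences stay bounded and converge weakly-$*$, which handles the pressure $p\in L^1$. The other terms converge by (3.4) and (3.5).

*Step 4: estimates.* Since $|\bar b|\le1/8$, we have $|X\bar b|\le\Phi(X)/8+2\bar b^2$. By (3.3), the first term of (3.6) is at most $\mathcal Y/8+C_\Lambda M$.

By (3.1), (3.4) and (3.5), the third term is at most $CM^{1/2}\mathcal Y^{1/2}+C_\Lambda M$. The same estimates bound the endpoint term at $t_i$ by
$$
M^{1/2}\|\rho(t_i)\|_\alpha^{1/2}\int_J\big(\|\xi\|_\sigma+\|\partial_t\xi\|_\sigma\big)dt\le CM^{1/2}\mathcal Y^{1/2}+C_\Lambda M .
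$$

For the last term, take $\lambda\ge1$ and split $U$ at each time into three sets.

- Where $|X|>1$, (2.2) gives $|\rho-\bar\rho|\le C|X|^{1/\gamma}\le C|X|^{1-1/q}$. This set contributes at most $CY^{1-1/q}\|\xi/\chi\|_q\le CrY$. We decrease $r_0$ so that this is at most $Y/8$.
- Where $|X|\le1$ and $\max\{h(\rho),G-k\}\ge\lambda r$, (2.2) gives $|\rho-\bar\rho|\le C|X|/(\lambda r)$. This set contributes at most $C(\lambda r)^{-1}Y^{1/2}\|\xi/\chi\|_2\le CY/\lambda$. We fix $\lambda$, independently of $\Lambda$, so that this is at most $Y/8$.
- On the remaining set, $|\rho-\bar\rho|\le R(\lambda r)\le Cr^{\kappa-1}$. It contributes at most $Cr^{m/2}Y^{1/2}$, and it is empty if $\inf_U(G-k)\ge\lambda r$.

If $\inf_U(G-k)\ge\lambda r$, we conclude that $\mathcal Y\le C_\Lambda M$, as required.

Otherwise we obtain $\mathcal Y\le C_\Lambda M+Cr^m$, and we also have $\bar p\le Cr^\kappa$ on $U$. Therefore
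$$
\Lambda_0r^m\le\nu(B(x,r))\le C\mathcal Y+Cr^m\le C_\Lambda M+C_0r^m,
$$
where $C_0$ is independent of $\Lambda$ and $\Lambda_0$. Take $\Lambda_0=C_0+1$. Then $r^m\le C_\Lambda M$, and again $\mathcal Y\le C_\Lambda M$. ∎

*Proof of Proposition 3.* For $x\in\Omega$ let
$$
r(x)=\sup\{r\ge0:\nu(B(x,r))\ge\Lambda r^m\},\qquad B_x=B(x,r(x)).
$$
Then $r(x)\le(C/\Lambda)^{1/m}$ and $\nu(B_x)=\Lambda r(x)^m$. Also $\nu(B(x,s))\le\Lambda s^m$ for $s\ge r(x)$.

Take $\Lambda\ge(13K)^m\Lambda_0$ so large that $13Kr(x)\le r_0$. If $r(x)>0$, Lemma 4 then applies to every concentric ball $aB_x$ with $1\le a\le13K$, with $K^m\Lambda$ in place of $\Lambda$.

Call a point with $r(x)>0$ *regular* if $\mu(13K^2B_x)\le\varepsilon r(x)^m$, and *singular* otherwise.

*Claim.* We can fix $\Lambda$, then $\delta\in(0,1)$, and then $\varepsilon>0$, so that $r(y)\ge\delta r(x)$ whenever $x$ is regular and $y\in\Omega\cap12KB_x$.

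Write $r=r(x)$. Lemma 4 gives $\bar p=\Pi(G-k)$ with
$$
\int_J\int_{\Omega\cap13KB_x}\Phi(p-\bar p)\le C_\Lambda\varepsilon r^m .
$$
If $G-k<r$ somewhere in $13KB_x$, then $\bar p\le Cr^\kappa$ on $B_x$. This gives $\Lambda r^m=\nu(B_x)\le(C+C_\Lambda\varepsilon)r^m$, which is impossible for $\Lambda$ large and $\varepsilon$ small. Hence $\bar p\ge cr^\kappa$ on $13KB_x$, and
$$
\nu(B(y,\delta r))\ge(c\delta^d-C_\Lambda\varepsilon)r^m .
$$
Since $m>d$, the right side is at least $\Lambda(\delta r)^m$ if first $\delta$ and then $\varepsilon$ are small. This proves the claim. These parameters are now fixed, and constants may depend on them.

By Vitali's lemma there are regular points $x_j$ whose balls $B_j=B_{x_j}$ are disjoint and such that $O=\bigcup_j5B_j$ contains all regular points. If $6KB_i$ meets $6KB_j$, the claim shows that their radii are comparable. Thus the balls $6KB_j$ have bounded overlap.

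Apply Vitali's lemma also to the balls $13K^2B_x$ with $x$ singular. We obtain disjoint balls $13K^2B_{y_i}$ whose fivefold dilates cover the singular points, and
$$
\sum_i\nu(65K^2B_{y_i})\le C\sum_ir(y_i)^m\le C\mu(\Omega).
$$
Since $m>d$, the density of $\nu$ vanishes at each of its Lebesgue points with $r(x)=0$. Hence $\nu(\Omega\setminus O)\le C\mu(\Omega)$.

Let $k_j$ be given by Lemma 4 on $6B_j$. Choose cutoffs $0\le\zeta_j\le1$ supported in $6B_j$, with $\zeta_j=1$ on $5B_j$ and $|\nabla\zeta_j|\le C/r(x_j)$. Define
$$
\bar h=\sup_j\ \zeta_j\,(G-k_j)_+ ,
$$
with $\bar h=0$ if there are no regular points. Since $(G-k_j)_+\le Cr(x_j)$ on $6B_j$, we have $\|\bar h\|_{W^{1,\infty}}\le C$.

At each point $x$, either $\bar h=0$, or $\bar h\le(G-k_j)_+$ for some $j$ with $x\in6B_j$. If $x\in5B_i$, then also $\bar h\ge(G-k_i)_+$. As $\Phi(s)$ increases with $|s|$, it follows that
$$
\Phi(p-\Pi(\bar h))\le\mathbf 1_{\Omega\setminus O}\,\Phi(p)+\sum_j\mathbf 1_{6B_j}\Phi\big(p-\Pi(G-k_j)\big).
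$$
The integral over $J\times\Omega$ is therefore at most $\nu(\Omega\setminus O)+C\sum_j\mu(6KB_j)\le C\mu(\Omega)$. ∎

The next lemma says that, up to quadratic errors, $\nabla\Pi(\bar h)$ acts like a force of size $O(\rho)$, even if $\rho$ has vacuum regions.

**Lemma 5.** *Let $\bar h\ge0$ satisfy $\|\bar h\|_{W^{1,\infty}(\mathbb R^d)}\le C_*$, and let $\bar p=\Pi(\bar h)$. There is $C_1$, independent of $\bar h$ and of time, such that for all vector fields $z\in H^1_0(\Omega)$,*
$$
\Big|\int_\Omega\nabla\bar p\cdot z\Big|\le C_1\int_\Omega\big(\rho|z|+|\nabla z|^2+\Phi(p-\bar p)\big).
$$

*Proof.* Extend $z$ by zero, and put $\bar\rho=R(\bar h)$ and $Z=\{x\in\Omega:\rho<\bar\rho/2\}$. On $Z$ we have $\bar p^2\le C\Phi(p-\bar p)$ by (2.2). Off $Z$ we have $\bar\rho|z|\le2\rho|z|$.

By Vitali's lemma, choose balls $B_j=B(x_j,r_j)$ with $r_j=\bar h(x_j)/(2C_*)$, such that the $\frac1{10}B_j$ are disjoint and the $\frac12B_j$ cover $\{\bar h>0\}$. On $B_j$ we have $\bar h\asymp r_j$. So the $B_j$ have bounded overlap and carry a partition of unity $\chi_j$ with $|\nabla\chi_j|\le C/r_j$. It suffices to bound each $I_j=|\int\chi_j\bar p\operatorname{div}z|$ by the asserted integral taken over $\Omega\cap B_j$.

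If $|Z\cap B_j|\ge|B_j|/2$, then
$$
I_j\le C\int_{Z\cap B_j}\bar p^2+C\int_{B_j}|\nabla z|^2,
$$
which suffices.

Otherwise integrate by parts to get $I_j\le Cr_j^{\kappa-1}\int_{B_j}|z|$. Poincaré's inequality, with the mean taken over $B_j\setminus Z$, gives
$$
\int_{Z\cap B_j}|z|\le\int_{B_j\setminus Z}|z|+Cr_j|Z\cap B_j|^{1/2}\|\nabla z\|_{L^2(B_j)} .
$$
By (2.1), we obtain $I_j\le C\int_{B_j}\rho|z|+C\|\bar p\|_{L^2(Z\cap B_j)}\|\nabla z\|_{L^2(B_j)}$, which again suffices. ∎

## 4. A test function that follows the velocity

**Lemma 6.** *Let $A\ge1$. There are admissible times $\tau_1<\tau_2<\dots\to\infty$, a vector field $\varphi$ on $[\tau_1,\infty)\times\overline\Omega$, and a function $e\ge0$ with the following properties. The field $\varphi$ is Lipschitz on each $[\tau_i,\tau_{i+1})\times\overline\Omega$ and vanishes on $\partial\Omega$. Moreover:*

(a) $\nabla\varphi\in(L^\infty\cap L^2)((\tau_1,\infty)\times\Omega)$;

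(b) $\sum_i\|u(\tau_i)-\varphi(\tau_i)\|_q^2<\infty$;

(c) $(u-\varphi)\cdot\partial_t\varphi\ge A|u-\varphi|-e$ *a.e., and* $\int_{\tau_1}^\infty(\|e\|_1+\|e\|_q^2)\,dt<\infty$.

*Proof.* The times $\tau_i$ will be the same for all components of $u$. We may therefore argue componentwise and treat $u$ as a scalar. Constants may depend on $A$. Put $\underline D=\min\{D,1\}$, and fix an integer $N\ge3$ with $1/N\le1/q-1/\sigma$.

*Step 1: truncation in space.* Let $\mathcal M$ be the Hardy–Littlewood maximal operator. Up to a null set, the zero extension of $u(t)$ is $C$-Lipschitz on $\{\mathcal M|\nabla u(t)|\le1\}\cup(\mathbb R^d\setminus\Omega)$; see [1, 6]. Let $\psi(t,x)$ be the essential infimum of $u(t,y)+C|x-y|$ over $y$ in this set. Then $\psi$ is jointly measurable and vanishes on $\partial\Omega$. By the maximal theorem,
$$
\|\nabla\psi\|_\infty\le C,\qquad|\{u\ne\psi\}|\le C\underline D,\qquad\|\nabla\psi\|_2^2\le CD .
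$$
Since $\|u-\psi\|_\sigma\le CD^{1/2}$, Hölder's inequality gives
$$
\|u-\psi\|_1\le C\underline D^{1/N}D,\qquad\|u-\psi\|_q\le C\underline D^{1/N}D^{1/2}. \tag{4.1}
$$

*Step 2: partition of time.* Let $s_0=0$ and $s_{i+1}=s_i+\ell_i$, where $\ell_i>0$ solves
$$
\int_{s_i}^{s_i+\ell_i}D=\ell_i^{N+1}.
$$
A solution exists because $e^{-t}\le D\in L^1$. We have $\sum\ell_i^{N+1}<\infty$. We also have $\ell_i^N\ge e^{-s_{i+1}}$, so $s_i\to\infty$.

Choose an admissible $\tau_i\in(s_i,s_{i+1})$ with $D(\tau_i)\le\ell_i^N$, and put $r_i=\ell_i+\ell_{i+1}$. Then $\sum r_i^{N+1}<\infty$. After discarding finitely many indices and relabelling, we may assume $r_i^{1/(2N)}\le1/2$.

Fix $i$ and write $\tau=\tau_i$, $I=[\tau_i,\tau_{i+1})$, $r=r_i$ and $I_*=\{t\in I:D(t)>\sqrt r\}$. Then
$$
|I|\le r,\qquad D(\tau)\le r^N,\qquad\int_ID\le r^{N+1},\qquad|I_*|\le r^{N+1/2}. \tag{4.2}
$$

*Step 3: construction on $I$.* Write $[s]_M=\max\{-M,\min\{s,M\}\}$. Set
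$$
\theta=r^{1/(2N)},\quad L=2N^2+1,\quad M_0=1+2\sup|\psi|,\quad M_k=M_0\theta^k,\quad\lambda_k=4^kA/M_k .
$$
The number $L$ does not depend on $i$, and $M_L=M_0\theta r^N$.

Let $z_0=\psi-\psi(\tau)$, so that $|z_0|\le M_0$. For $k=1,\dots,L$ and each $x$, solve
$$
\partial_t\varphi_k=\lambda_k\mathbf 1_{I\setminus I_*}\big([z_{k-1}]_{M_{k-1}}-\varphi_k\big),\qquad\varphi_k(\tau)=0,
$$
and put $z_k=z_{k-1}-\varphi_k$. Finally, define
$$
\varphi_*(t)=A\int_{I_*\cap(\tau,t)}\big[z_L(s)/\sqrt r\,\big]_1\,ds,\qquad\varphi=\psi(\tau)+\sum_{k=1}^L\varphi_k+\varphi_* .
$$
Thus $\psi-\varphi=z_L-\varphi_*$, and $\varphi=0$ on $\partial\Omega$.

*Step 4: proof of (a) and (b).* We have
$$
\varphi_k(t)=\int_\tau^t\Gamma_k(t,s)[z_{k-1}(s)]_{M_{k-1}}ds,\qquad\Gamma_k(t,s)=\lambda_k\mathbf 1_{I\setminus I_*}(s)\exp\big(-\lambda_k|(s,t)\setminus I_*|\big).
$$
Here $\int\Gamma_k\,ds\le1$. By (4.2) and $\theta\ge\sqrt r$, also $\int\Gamma_k\,dt\le1+\lambda_k|I_*|\le C$. Hence $|\varphi_k|\le M_{k-1}$. By Schur's test, the norm of $\nabla\varphi_k$ is at most $C$ times that of $\nabla z_{k-1}$, both in $L^\infty(I\times\Omega)$ and in $L^2(I\times\Omega)$.

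By induction and (4.2), the gradients of $\psi(\tau)$, $z_k$ and $\varphi_k$ are bounded by $C$, and their squared $L^2(I\times\Omega)$ norms are at most $Cr^{N+1}$. Also
$$
|\varphi_*|\le Ar^{N+1/2}\le A\theta r^N,\qquad|\nabla\varphi_*|\le Cr^N. \tag{4.3}
$$
Summing over $i$ proves (a). Since $\varphi(\tau)=\psi(\tau)$, (4.1) and (4.2) give $\|u(\tau)-\varphi(\tau)\|_q^2\le Cr^{N+2}$. This proves (b).

*Step 5: proof of (c).* First let $t\notin I_*$. Then $\partial_t\varphi_*=0$ and
$$
|\partial_t\varphi|\le\sum_k2\lambda_kM_{k-1}\le C/\theta\le C\underline D^{-1/N}. \tag{4.4}
$$
Truncation is monotone and $1$-Lipschitz, and $|\varphi_k|\le M_{k-1}$. Hence
$$
\partial_t\varphi_k=a_k\,4^kA\,z_k/M_k,\qquad0\le a_k\le1,
$$
with $a_k=1$ wherever $|z_{k-1}|\le M_{k-1}$.

Consider a point where $|z_L|>M_L$. Let $j$ be the least index such that $|z_k|>M_k$ for all $j\le k\le L$. Then $j\ge1$ and $|z_{j-1}|\le M_{j-1}$, so $|\partial_t\varphi_j|\ge4^jA$.

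For $j\le k<L$ we have $|\varphi_{k+1}|\le M_k<|z_k|$. Thus $z_j,\dots,z_L$ all have the same sign.

For $1\le k<j$ we have
$$
|z_k|\le|z_{j-1}|+\sum_{l=k+1}^{j-1}|\varphi_l|\le\sum_{l=k}^{j-1}M_l\le2M_k,
$$
so $|\partial_t\varphi_k|\le2\cdot4^kA$. Consequently,
$$
\operatorname{sign}(z_L)\,\partial_t\varphi\ge A\Big(4^j-2\sum_{k=1}^{j-1}4^k\Big)\ge A .
$$
At points where $|z_L|\le M_L$ we use $|\partial_t\varphi|\le C/\theta$ instead. In both cases $z_L\partial_t\varphi\ge A|z_L|-Cr^N$. By (4.3) and (4.4),
$$
(\psi-\varphi)\partial_t\varphi\ge A|\psi-\varphi|-Cr^N .
$$

Now let $t\in I_*$. Then $\partial_t\varphi=A[z_L/\sqrt r]_1$ and $\sqrt r\le\underline D$. By (4.3),
$$
(\psi-\varphi)\partial_t\varphi\ge A|\psi-\varphi|-C\underline D,\qquad|\partial_t\varphi|\le A .
$$

Replacing $\psi$ by $u$ in these inequalities proves the inequality in (c) on $I$, with
$$
e=C\big(r^N+\underline D+\underline D^{-1/N}|u-\psi|\big).
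$$
By (4.1) and (4.2), $\int_I(\|e\|_1+\|e\|_q^2)\le Cr^{N+1}$, which is summable over $i$. ∎

## 5. Proof of the theorems

Apply Lemma 6 with $A=1+\|\nabla G\|_\infty+C_1$. Put $D_1=D+\|\nabla\varphi\|_2^2$, which is integrable on $(\tau_1,\infty)$. For all large $n$, choose an admissible $t_n\in(2n,2n+1)$, different from every $\tau_i$, with
$$
D_1(t_n)\le\int_{2n}^{2n+1}D_1 .
$$
Let $J_n=(t_n,t_{n+1})$, and let $\bar h_n$ be given by Proposition 3. On $J_n$ write
$$
\bar p=\Pi(\bar h_n),\qquad X=p-\bar p,\qquad\mathcal E(t)=D_1+\int_\Omega\Phi(X)+\|e\|_1+\|e\|_q^2 .
$$
By Proposition 3 and Lemma 6, the numbers
$$
\varepsilon_n=D_1(t_n)+D_1(t_{n+1})+\int_{J_n}\mathcal E+\sum_{\tau_i\in J_n}\|u(\tau_i)-\varphi(\tau_i)\|_q^2
$$
are summable.

Since $\bar p$ is bounded, $\rho\le C$ where $X\le1$, and $\rho\le C\Phi(X)$ where $X>1$. By (2.3), every $v\in L^q$ satisfies
$$
\int_{\{X>1\}}\rho|v|\le\int_{\{X>1\}}\rho+\int_\Omega\rho|v|^2\le C\mathcal E+C\|v\|_q^2. \tag{5.1}
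$$
In particular, $\int_\Omega\rho e\le C\mathcal E$.

### The weighted work

**Lemma 7.** *Let $w=w(x)\ge0$ be Lipschitz, and put $W(z)=\int_\Omega w\,(\rho\nabla G-\nabla\bar p)\cdot z$. Then*
$$
\int_{J_n}W(u)\,dt\le C\varepsilon_n ,
$$
*where $C$ is independent of $n$ and depends on $w$ only through an upper bound for $\|w\|_{W^{1,\infty}}$.*

*Proof.* Let
$$
\mathcal K=\int_\Omega w\rho\big(u\cdot\varphi-\tfrac12|\varphi|^2\big)=\frac12\int_\Omega w\rho\big(|u|^2-|u-\varphi|^2\big).
$$
The times $\tau_i$ cut $J_n$ into finitely many intervals $(s,s')$. On each of them, test the momentum equation with $w\varphi$ and the continuity equation with $w|\varphi|^2/2$. These test functions are allowed because they are Lipschitz and vanish on $\partial\Omega$. Subtracting gives
$$
\mathcal K(s'-)-\mathcal K(s+)=\int_s^{s'}\Big(\int_\Omega w\rho(u-\varphi)\cdot\partial_t\varphi+W(\varphi)+\mathcal R\Big)dt, \tag{5.2}
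$$
where the one-sided limits refer to $\varphi$, and
$$
\mathcal R=\int_\Omega\Big((\rho u\otimes u-\mathbb S):\nabla(w\varphi)-\tfrac12\rho u\cdot\nabla(w|\varphi|^2)+X\operatorname{div}(w\varphi)\Big).
$$
Since $\varphi$ and $\nabla\varphi$ are bounded, the integrand of $\mathcal R$ is bounded in absolute value by
$$
C\big(\rho|u|^2+\rho|\varphi|^2+|\mathbb S|^2+|\nabla(w\varphi)|^2+\Phi(X)\big).
$$
Thus $|\mathcal R|\le C\mathcal E$.

Apply Lemma 5 with $z=w(u-\varphi)$, and then Lemma 6(c). This gives
$$
W(u-\varphi)\le A\int_\Omega w\rho|u-\varphi|+C\mathcal E\le\int_\Omega w\rho(u-\varphi)\cdot\partial_t\varphi+C\mathcal E .
$$
Together with (5.2), we obtain
$$
\int_s^{s'}W(u)\le\mathcal K(s'-)-\mathcal K(s+)+C\int_s^{s'}\mathcal E .
$$
Now sum over the intervals. At $t_n$ and $t_{n+1}$ we have $|\mathcal K|\le CD_1$. At each $\tau_i$, the second formula for $\mathcal K$ and (2.3) give
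$$
\mathcal K(\tau_i-)-\mathcal K(\tau_i+)\le C\|u(\tau_i)-\varphi(\tau_i)\|_q^2 .
$$
This proves the lemma. ∎

### Limit profiles are static

The sequence $\bar h_n$ is precompact in $C(\overline\Omega)$. Let $g$ be a limit point; it is nonnegative and Lipschitz. Since $\int_{J_n}\int_\Omega\Phi(X)\to0$, along the corresponding subsequence we have
$$
\int_{J_n}\Big(\|p(\rho)-\Pi(g)\|_1+\|\rho-R(g)\|_\gamma^\gamma\Big)dt\to0. \tag{5.3}
$$
For the second term we used $|\rho_1-\rho_2|^\gamma\le\delta+C_\delta|p(\rho_1)-p(\rho_2)|$, which follows from (2.2) for every $\delta>0$.

Test the momentum equation on $J_n$ with a fixed field in $C_c^\infty(\Omega)$. All terms containing $u$ or $\mathbb S$ tend to zero, so $\nabla\Pi(g)=R(g)\nabla G$. Thus $R(g)$ is a static state, and
$$
\nabla g=\nabla G\quad\text{a.e. on }\{g>0\}. \tag{5.4}
$$

### A convergent functional for each limit profile

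Let $f(s)=(s_+)^3$, and define
$$
H(\rho,y)=\int_0^\rho f(y-h(s))\,ds,\qquad\mathcal H_g(t)=\int_\Omega H(\rho(t,x),g(x))\,dx .
$$

**Lemma 8.** *For every limit point $g$ of $(\bar h_n)$, the function $\mathcal H_g(t)$ has a limit as $t\to\infty$.*

*Proof.* Put $Q(\eta,y)=\int_0^\eta f'(y-s)R(s)\,ds$, and write $h$ for $h(\rho)$. Integration by parts gives $H=\rho f(y-h)+Q(h,y)$. Hence
$$
H-\rho H_\rho=Q(h,y),\qquad H_y=\rho f'(y-h)+Q_y(h,y).
$$
For $y\le\max g$ these functions are bounded, and $H_\rho=0$ for large $\rho$. By (2.4), $\mathcal H_g$ is locally absolutely continuous and
$$
\mathcal H_g'=\int_\Omega\Big(Q(h,g)\operatorname{div}u+\big(\rho f'(g-h)+Q_y(h,g)\big)\nabla g\cdot u\Big). \tag{5.5}
$$
In particular, $|\mathcal H_g'|\le CD^{1/2}$.

On $J_n$ take $w=f'(g-\bar h_n)\ge0$. Its $W^{1,\infty}$ norm is bounded independently of $n$. It vanishes where $g=0$, so $w\nabla g=w\nabla G$ by (5.4). Since $Q(\bar h_n,g)$ is Lipschitz and $u\in H_0^1$, integrating $\operatorname{div}(Q(\bar h_n,g)u)$ gives
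$$
0=\int_\Omega\Big(Q(\bar h_n,g)\operatorname{div}u+Q_y(\bar h_n,g)\nabla g\cdot u+w\nabla\bar p\cdot u\Big).
$$
Subtract this from (5.5):
$$
\begin{aligned}
\mathcal H_g'-W(u)={}&\int_\Omega\big(Q(h,g)-Q(\bar h_n,g)\big)\operatorname{div}u\\
&+\int_\Omega\Big(Q_y(h,g)-Q_y(\bar h_n,g)+\rho\big(f'(g-h)-w\big)\Big)\nabla g\cdot u .
\end{aligned}
$$
The functions $f'$ and $f''$ are bounded on $(-\infty,\max g]$, and $\int_{\bar h_n}^hR=X$. Since $Q$ and $Q_y$ are bounded, their two differences above are at most $C\min\{|X|,1\}$ in absolute value. By (2.2),
$$
\rho|f'(g-h)-w|\le C\rho\min\{|h-\bar h_n|,1\}\le C\min\{|X|,1\}+C\rho\mathbf 1_{\{X>1\}} .
$$
The Cauchy–Schwarz inequality and (5.1) now give $|\mathcal H_g'-W(u)|\le C\mathcal E$. By Lemma 7,
$$
\mathcal H_g(t_{n+1})-\mathcal H_g(t_n)\le C\varepsilon_n .
$$
Since $\mathcal H_g\ge0$ and $\sum\varepsilon_n<\infty$, the sequence $\mathcal H_g(t_n)$ converges. The oscillation of $\mathcal H_g$ on $J_n$ is at most $C\int_{J_n}D^{1/2}$, which tends to zero. ∎

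### Proof of Theorem 2

Let $g$ and $\tilde g$ be two limit points of $(\bar h_n)$. Average $\mathcal H_g$ over $J_n$ along each of the two subsequences. Since $H$ is Lipschitz in $\rho$, Lemma 8 and (5.3) give
$$
\int_\Omega H(R(\tilde g),g)\,dx=\lim_{t\to\infty}\mathcal H_g(t)=\int_\Omega H(R(g),g)\,dx .
$$
For each $x$, the function $H(\cdot,g(x))$ is strictly increasing on $[0,R(g(x))]$ and constant afterwards. The equality therefore forces $\tilde g\ge g$ in $\Omega$. Exchanging the roles of $g$ and $\tilde g$ gives $\tilde g=g$.

Hence the whole sequence $\bar h_n$ converges to $g$, and (5.3) holds along the whole sequence. Put $\rho_\infty=R(g)$ and
$$
\mathcal Z(t)=\int_\Omega T\big(p(\rho)-\Pi(g)\big)^2dx .
$$
Then $\int_{J_n}\mathcal Z\to0$, and $|\mathcal Z'|\le CD^{1/2}$ by (2.4). Thus $\mathcal Z(t)\to0$, so $\rho(t)\to\rho_\infty$ in measure. The $L^\gamma$ bound gives convergence in $L^s$ for every $s<\gamma$. ∎

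### Proof of Theorem 1

After a shift in time, Theorem 2 and its proof apply. By (2.3) and (5.3), the mean of $E$ over $J_n$ tends to
$$
E_\infty=\int_\Omega\big(P(\rho_\infty)-\rho_\infty G\big).
$$
By (1.3), $E$ is nonincreasing outside a null set of times, so $E(t)\to E_\infty$. Since $\int\rho(t)G\to\int\rho_\infty G$, we obtain
$$
\int_\Omega\Big(\tfrac12\rho|u|^2+P(\rho)\Big)(t)\to\int_\Omega P(\rho_\infty).
$$
Fatou's lemma gives $\liminf\int P(\rho(t))\ge\int P(\rho_\infty)$. Therefore the kinetic energy tends to zero, and $\int P(\rho(t))\to\int P(\rho_\infty)$.

By Scheffé's lemma, $P(\rho(t))\to P(\rho_\infty)$ in $L^1$. Since $\rho^\gamma\le C(1+P(\rho))$, it follows that $\rho(t)\to\rho_\infty$ in $L^\gamma(\Omega)$. ∎
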